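\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of the quantitative Kr\"oger inequalities,\\ with a universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\mu_{k,d}^*$ be Kr\"oger's sharp upper bound for the $k$-th Neumann eigenvalue of convex domains of unit diameter in $\R^d$. We show that every bounded convex domain $\Omega\subset\R^d$, with diameter $D_\Omega$ and second John semiaxis $a_2(\Omega)$, satisfies
\[
D_\Omega^2\,\mu_k(\Omega)\le \mu_{k,d}^*-10^{-3}\,a_2(\Omega)^2/D_\Omega^2 .
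\]
Bucur, Gentile and Henrot obtained this inequality by a compactness argument, with an unspecified constant $C(k,d)$ in place of $10^{-3}$. Our proof is direct: it applies Kr\"oger's bound to one explicit convex deformation of $\Omega$.
\end{abstract}

\section{Introduction}

Given an open, bounded and convex set $\Omega\subset\R^d$, $d\ge2$, with outer normal $\nu$, we denote by
\[
0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\dots
\]
the eigenvalues, repeated according to multiplicity, of the Neumann problem
\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\]
They are given by the min-max formula
\begin{equation}\label{eq:minmax}
\mu_k(\Omega)=\min_{V}\,\max_{0\ne v\in V}\frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2},
\end{equation}
in which $V$ runs over the subspaces of $H^1(\Omega)$ of dimension $k+1$.

Under a volume constraint, sharp upper bounds go back to Szeg\H{o} \cite{Sz} and Weinberger \cite{We}, who proved that balls maximize $\mu_1$. Here the constraint is on the diameter $D_\Omega$. After the results of \cite{Ch,BB} for $k=1$, Kr\"oger \cite{Kr} determined
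\begin{equation}\label{eq:kroger}
\mu_{k,d}^*=\sup\bigl\{D_\Omega^2\,\mu_k(\Omega)\,:\,\Omega\subset\R^d\text{ open, bounded and convex}\bigr\}
\end{equation}
for all $k$ and $d$. Henrot and Michetti \cite{HM} gave another proof, by solving the associated maximization problem for Sturm--Liouville eigenvalues. The supremum is not attained, and it is approached by domains which shrink to a segment.

One therefore expects the deficit in Kr\"oger's inequality to control the thickness of $\Omega$. A convenient measure of thickness is $a_2(\Omega)$, the second largest semiaxis of the John ellipsoid. Amato, Bucur and Fragal\`a \cite{ABF} used it to improve the Payne--Weinberger lower bound for $\mu_1$ by a term of order $a_2(\Omega)^2/D_\Omega^4$. For the upper bound, Bucur, Gentile and Henrot \cite[Theorem 1.1]{BGH} proved that
\begin{equation}\label{eq:BGH}
\mu_k(\Omega)\le\frac{\mu_{k,d}^*}{D_\Omega^2}-C(k,d)\,\frac{a_2(\Omega)^2}{D_\Omega^4}
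\end{equation}
for some $C(k,d)>0$. They argue by contradiction. Their proof uses the convergence of eigenvalues and eigenfunctions on collapsing domains, a weighted Kr\"oger inequality with its equality case, the description of the optimal profiles in \cite{HM}, and the equality case of the Brunn--Minkowski inequality.

The aim of this paper is to prove \eqref{eq:BGH} without any of these tools. The constant we obtain is explicit and depends on neither $k$ nor $d$. Fix two points of $\overline\Omega$ at distance $D_\Omega$, and let $r_\Omega$ be the largest distance from a point of $\overline\Omega$ to the line through them.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $d\ge2$. Every open, bounded and convex set $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq:main}
\mu_k(\Omega)\le\frac{\mu_{k,d}^*}{D_\Omega^2}-\frac1{1000}\,\frac{r_\Omega^2}{D_\Omega^4}
\le\frac{\mu_{k,d}^*}{D_\Omega^2}-\frac1{1000}\,\frac{a_2(\Omega)^2}{D_\Omega^4}.
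\end{equation}
\end{theorem}

The exponent $2$ is optimal (see Remark \ref{rem:sharp}). We have not tried to optimize the constant, and for $k=1$ and doubly symmetric planar domains a better one is given in \cite[Section 4]{BGH}.

The idea is to apply Kr\"oger's inequality to another domain. Write $z=(x,y)\in\R\times\R^{d-1}$ and let the diameter join $0$ to $e_1=(1,0)$. The map
\[
z\longmapsto\frac{z}{1+t|y|}\qquad(t>0)
\]
fixes the diameter and sends $\Omega$ onto a \emph{convex} set. We compress this set in the $y$ variables and transplant the eigenfunctions of the resulting domain back to $\Omega$. In the Rayleigh quotient we gain a term of order $t\,r_\Omega$ and lose a term of order $t^2$, so it is enough to take for $t$ a small multiple of $r_\Omega$.

Balancing a linear gain against a quadratic loss is also the mechanism in \cite{BGH}, where a one-dimensional eigenfunction is multiplied by a transversal factor. There, the structure of the optimal profiles is needed to see that the linear term does not vanish. For our deformation this term is the integral of a nonnegative function. Transplantation of eigenfunctions is a classical method \cite{PS}, and so is the use of linear compressions for Neumann eigenvalues (see for instance \cite{LS}).

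Section \ref{sec:prelim} fixes the notation and contains two elementary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Notations and preliminaries}\label{sec:prelim}

Points of $\R^d$ are written $z=(x,y)\in\R\times\R^{d-1}$, and accordingly $\nabla=(\partial_x,\nabla_y)$. The line $\{y=0\}$ is called the axis.

\medskip
\noindent{\bf Convex geometry.}
Inequality \eqref{eq:main} is invariant under rigid motions and dilations. We may thus assume that the chosen diameter joins $0$ to $e_1$, so that
\begin{equation}\label{eq:position}
D_\Omega=1,\qquad 0,e_1\in\overline\Omega,\qquad r_\Omega=\max_{\overline\Omega}|y|\in(0,1].
\end{equation}
The John ellipsoid is the ellipsoid of largest volume contained in $\overline\Omega$. It contains a two-dimensional disc of radius $a_2(\Omega)$, and some diameter of this disc is orthogonal to $e_1$. The $y$-components of its two endpoints are at distance $2a_2(\Omega)$, hence
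\begin{equation}\label{eq:a2}
a_2(\Omega)\le r_\Omega .
\end{equation}

\medskip
\noindent{\bf Kr\"oger inequalities.}
The only nonelementary result that we use is the one being refined. Below, $j_{\alpha,1}$ is the first positive zero of the Bessel function $J_\alpha$.

\begin{theorem}[\cite{Kr}, see also \cite{HM}]\label{thm:kroger}
For all $k\ge1$ and $d\ge2$ the supremum $\mu_{k,d}^*$ in \eqref{eq:kroger} is finite. Moreover $\mu_{1,d}^*=4j_{d/2-1,1}^2$.
\end{theorem}

The value of $\mu_{1,d}^*$ serves only to make the constant independent of the dimension, through the bound
\begin{equation}\label{eq:lower}
\mu_{k,d}^*\ge\mu_{1,d}^*\ge d^2 .
\end{equation}
To check it, let $\varphi$ be the $L^2$-normalized first Dirichlet eigenfunction of the unit ball. Then $d=-2\int\varphi\,z\cdot\nabla\varphi\le2\|\nabla\varphi\|_{L^2}=2j_{d/2-1,1}$.

\medskip
\noindent{\bf A deformation preserving convexity.}
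For $t>0$ we set
\[
\rho(z)=1+t|y|,\qquad T(z)=\frac{z}{\rho(z)} .
\]
Passing from $\Omega$ to $T(\Omega)$ amounts to adding $t|y|$ to the gauge function of $\Omega$, as in Firey's polar means of convex bodies \cite{Fi}. We also write
\[
Au=\frac{d-1}{2}\,u+z\cdot\nabla u .
\]

\begin{lemma}\label{lem:deformation}
Let $\Omega$ be open, bounded and convex, with $0\in\overline\Omega$. Then $K=T(\Omega)$ is an open convex subset of $\Omega$. If $u\in H^1(K)$, then $v=\rho^{-\frac{d-1}{2}}\,(u\circ T)$ belongs to $H^1(\Omega)$, and
\begin{align}
\int_\Omega v^2&=\int_K\frac{u^2}{(1-t|y|)^2},\label{eq:mass}\\
\int_\Omega|\nabla v|^2&=\int_K\biggl((\partial_xu)^2+\Bigl|\nabla_yu-t\,(Au)\frac{y}{|y|}\Bigr|^2\biggr).\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
The function $g(z)=1-t|y|$ is concave and satisfies $g\circ T=1/\rho$. The map $T$ is a bijection from $\R^d$ onto $\{g>0\}$, with inverse $z\mapsto z/g(z)$, and it is bi-Lipschitz on bounded sets. Hence $K$ is open, $v\in H^1(\Omega)$, and
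\[
K=\{z\,:\,g(z)>0,\ z\in g(z)\,\Omega\}.
\]
Since $\Omega$ is open and convex and $0\in\overline\Omega$, we have $a\Omega\subset b\Omega$ whenever $0<a\le b$. In particular $K\subset\Omega$. If $z=(1-\theta)z_0+\theta z_1$ with $z_0,z_1\in K$ and $0<\theta<1$, the convexity of $\Omega$ and the concavity of $g$ give $g(z)>0$ and
\[
z\in\bigl((1-\theta)g(z_0)+\theta g(z_1)\bigr)\,\Omega\subset g(z)\,\Omega .
\]
So $K$ is convex.

Away from the axis, $\nabla\rho=t\,(0,y/|y|)$ takes the same value at $z$ and at $T(z)$. Moreover $DT=\rho^{-1}(I-T\otimes\nabla\rho)$ and $1-T\cdot\nabla\rho=1/\rho$. Therefore
\[
\det DT=\rho^{-(d+1)},\qquad
\nabla v=\rho^{-\frac{d+1}{2}}\,\bigl(\nabla u-(Au)\nabla\rho\bigr)\circ T ,
\]
and both identities follow by a change of variables.
\end{proof}

\medskip
\noindent{\bf Mass away from the axis.}
On a convex set, a function of bounded energy cannot concentrate near the axis. We prove this with Rellich's vector field $z-P$, as is usual for trace inequalities.

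\begin{lemma}\label{lem:moment}
Let $K\subset\R^d$ be open and convex with $D_K\le1$, and let $R=\max_{\overline K}|y|$. If $u\in H^1(K)$ and $\int_Ku^2=1$, then
\[
\int_K|y|\,u^2\ge\frac{R}{4N+2},\qquad\text{where }N=d+2\|\nabla u\|_{L^2(K)} .
\]
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth on $\overline K$. Choose $P=(x_0,y_0)\in\overline K$ with $|y_0|=R$, and consider the linear function $s(z)=y\cdot y_0/R$. Then $s(P)=R$, and $|s|\le|y|\le R$ on $K$. For $a>0$ let
\[
\psi(s)=\int_{-\infty}^s(a-|\tau|)_+\,d\tau,\qquad\text{so that }0\le\psi\le a^2 .
\]
By convexity, $(z-P)\cdot\nu\ge0$ almost everywhere on $\partial K$. Hence the divergence of $\psi(s)\,u^2\,(z-P)$ has a nonnegative integral over $K$. Since $|z-P|\le1$, this gives
\[
\int_K(R-s)\,\psi'(s)\,u^2\le\int_K\psi(s)\bigl(d\,u^2+2u\,(z-P)\cdot\nabla u\bigr)\le a^2N .
\]
On the other hand, at every point of $K$,
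\[
(R-s)\,\psi'(s)\ge(R-|s|)(a-|s|)\ge Ra-(R+a)|y| .
\]
Thus $(R+a)\int_K|y|\,u^2\ge Ra-a^2N$, and the choice $a=R/(2N)$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:a2}, only the first inequality in \eqref{eq:main} has to be proved. Assume \eqref{eq:position} and set
\[
r=r_\Omega,\qquad\sigma=\sqrt{\mu_{k,d}^*},\qquad t=\frac{r}{63\,\sigma}.
\]
By \eqref{eq:lower} we have $\sigma\ge d\ge2$, and so $t<1/100$. Let
\[
K=T(\Omega),\qquad K'=\bigl\{(x,y/\sqrt2)\,:\,(x,y)\in K\bigr\}.
\]
These sets are open, bounded and convex by Lemma \ref{lem:deformation}. Their closures contain $0$ and $e_1$, because $T$ fixes the axis pointwise. Hence $D_{K'}\ge1$, and Kr\"oger's inequality gives $\mu_k(K')\le\sigma^2$.

Let $E\subset H^1(K)$ consist of the functions $u(x,y)=f(x,y/\sqrt2)$, with $f$ in the span of the first $k+1$ Neumann eigenfunctions of $K'$. Then
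\[
V=\bigl\{\rho^{-\frac{d-1}{2}}\,(u\circ T)\,:\,u\in E\bigr\}
\]
is a subspace of $H^1(\Omega)$ of dimension $k+1$, which we use in \eqref{eq:minmax}. Take any $u\in E$ with $\int_Ku^2=1$, and let $v\in V$ be the corresponding function. After a linear change of variables, the inequality $\int_{K'}|\nabla f|^2\le\sigma^2\int_{K'}f^2$ reads
\begin{equation}\label{eq:slack}
\int_K\bigl((\partial_xu)^2+2|\nabla_yu|^2\bigr)\le\sigma^2 .
\end{equation}
In particular $\|\nabla u\|_{L^2(K)}\le\sigma$.

\smallskip
\noindent{\bf Estimate of the numerator.}
Since $|z|\le1$ on $K$, we have $\|Au\|_{L^2(K)}\le\frac{d-1}{2}+\sigma\le\frac32\sigma$. We apply $|\xi-\eta|^2\le2|\xi|^2+2|\eta|^2$ in \eqref{eq:energy}. The factor $2$ that appears in front of $|\nabla_yu|^2$ is the one provided by \eqref{eq:slack}, so
\begin{equation}\label{eq:num}
\int_\Omega|\nabla v|^2\le\int_K\bigl((\partial_xu)^2+2|\nabla_yu|^2\bigr)+2t^2\int_K(Au)^2\le\sigma^2\Bigl(1+\frac92\,t^2\Bigr).
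\end{equation}

\smallskip
\noindent{\bf Estimate of the denominator.}
Since $K\subset\Omega$, Lemma \ref{lem:moment} applies, with
\[
R=\frac{r}{1+tr}\ge\frac{13}{14}\,r,\qquad 4N+2\le4d+8\sigma+2\le13\,\sigma .
\]
It gives $\int_K|y|\,u^2\ge r/(14\sigma)=\frac92\,t$. By \eqref{eq:mass},
\begin{equation}\label{eq:den}
\int_\Omega v^2\ge\int_K(1+2t|y|)\,u^2\ge1+9t^2 .
\end{equation}

\smallskip
\noindent{\bf Conclusion.}
From \eqref{eq:minmax}, \eqref{eq:num}, \eqref{eq:den} and $9t^2\le\frac18$ we obtain
\[
\mu_k(\Omega)\le\sigma^2\,\frac{1+\frac92t^2}{1+9t^2}\le\sigma^2(1-4t^2)
=\mu_{k,d}^*-\frac{4r^2}{3969}\le\mu_{k,d}^*-\frac{r^2}{1000}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The optimality of the exponent $2$ is shown in \cite[Theorem 1.2]{BGH} for $k=1$ and $d=2$. For all $k$ and $d$ it follows from a recent comparison theorem of Hu \cite{Hu}. Indeed, by \cite{HM} there is a concave, piecewise affine function $h\colon[0,1]\to[0,1]$, vanishing at $0$ and $1$, such that the $k$-th Neumann eigenvalue of $(0,1)$ with weight $h^{d-1}$ equals $\mu_{k,d}^*$. For small $\eps$, the set $\Omega_\eps=\{0<x<1,\ |y|<\eps h(x)\}$ has diameter $1$, and \cite[Theorem 2.1]{Hu} gives
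\[
\mu_k(\Omega_\eps)\ge\mu_{k,d}^*-16^d(\mu_{k,d}^*)^2\,\eps^2 .
\]
Since the John ellipsoid commutes with invertible linear maps, $a_2(\Omega_\eps)\ge c\,\eps$ for some $c>0$ independent of $\eps$.
\end{remark}

\end{document}
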